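\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\Rem}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\la}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Semiclassical bounds for spectral shift functions of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectral shift functions $\eta_n$ of the pair $-\Delta$, $-\Delta+V$ in $L^2(\R^d)$, $d\ge2$, obey pointwise the bounds suggested by classical phase space. For Krein's function and $d\ge3$ we obtain $|\eta_1(\la)|\le c_d\int(\la^{d/2-1}|V|+V_-^{d/2})\,dx$ for $\la>0$. This carries the Cwikel--Lieb--Rozenblum inequality into the continuous spectrum, without spatial weights or logarithms. For every $n\ge2$ we show that $\eta_n$ is continuous away from zero and satisfies a Lieb--Thirring inequality at every energy, which was previously known for $n=2$. We also find the high energy and semiclassical asymptotics of $\eta_n$, $n\ge2$. The results apply to all bounded potentials in $L^n$ with $n>d/2$, including those that destroy the absolutely continuous spectrum.
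\end{abstract}

\maketitle

\section{Introduction}

The spectral shift function of Lifshits and Krein \cite{Krein} extends eigenvalue counting to the continuous spectrum. Koplienko \cite{Kop} proposed analogs $\eta_n$ that represent traces of higher Taylor remainders, and Potapov, Skripka, and Sukochev \cite{PSS} proved that they exist for perturbations in the Schatten class $\S^n$. Van Nuland and Skripka \cite{vNS} relaxed the assumption to $V(H-iI)^{-1}\in\S^n$, which brought Schr\"odinger operators with $L^n$-potentials into the theory. In these results $\eta_n$ is controlled only by a weighted $L^1$-norm. At negative energies much more is known. There the functions $\eta_n$ of a Schr\"odinger operator are Riesz means of eigenvalues, and each value is controlled by the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities. This paper shows that such control persists at positive energies, in every order.

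Let $d\ge2$ and let $H_V=-\Delta+V$ in $L^2(\R^d)$, where $V$ is real-valued and bounded. We assume that $V\in L^n$ if $n>d/2$, which is the relative Schatten class setting of \cite{vNS}. If $n\le d/2$, we assume that $V\in\ell^1(L^2)$. The function $\eta_n=\eta_n(\cdot\,;V)$ is determined by
\begin{equation}\label{tf}
\Tr\Big(f(H_V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H_{tV})\big|_{t=0}\Big)=\int_\R f^{(n)}(\la)\,\eta_n(\la)\,d\la,\quad f\in C_c^\infty(\R),
\end{equation}
and by the requirement that it vanish near $-\infty$. Suppose that we replace $H_{tV}$ with the symbol $|p|^2+tV(x)$ and the trace with $(2\pi)^{-d}\iint dp\,dx$. By Taylor's formula, $\eta_n(\la)$ is then replaced with $\int\eta_n^\cl(\la,V(x))\,dx$, where
\begin{equation}\label{cl}
\eta_n^\cl(\la,v)=\frac{\varkappa_d\,v^n}{(n-1)!}\int_0^1(1-t)^{n-1}(\la-tv)_+^{d/2-1}\,dt,\qquad \varkappa_d=\frac{|S^{d-1}|}{2(2\pi)^d}.
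\end{equation}

Our main result is that the quantum function is dominated by the classical one. Namely, for every $n\ge2$,
\begin{equation}\label{mainn}
|\eta_n(\la)|\le c_{d,n}\int_{\R^d}|\eta_n^\cl(\la,V(x))|\,dx,\qquad\la\ne0.
\end{equation}
For $\la>0$ this implies
\[
|\eta_n(\la)|\le c_{d,n}\int_{\R^d}\big(\la^{d/2-1}|V|^n+V_-^{\,n-1+d/2}\big)\,dx.
\]
If $d\ge3$, the last inequality also holds for $n=1$ and almost every $\la>0$. If $d=2$, it holds for $n=1$ with an arbitrarily small increase of the power of $V_-$. The constants do not depend on $\|V\|_\infty$. For $n\ge2$ we also prove that $\eta_n$ is continuous on $\R\setminus\{0\}$ and that
\begin{align}
\lim_{\la\to\infty}\la^{1-d/2}\eta_n(\la;V)&=\frac{\varkappa_d}{n!}\int_{\R^d}V^n\,dx,\label{high}\\
\lim_{h\downarrow0}h^d\,\eta_n(\la;V(h\,\cdot))&=\int_{\R^d}\eta_n^\cl(\la,V(x))\,dx\qquad\text{for every }\la>0.\label{weyl}
\end{align}
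Thus, if $n$ is even or $V$ has a fixed sign, only the constant in \eqref{mainn} can be improved.

\medskip
\paragraph{\bf New and prior results.}
The bound of \cite{vNS} concerns the integral of $|\eta_n|$ against $(1+|\la|)^{-n-\epsilon}$. The existence theory was later extended to resolvent comparable perturbations \cite{vNS2} and to relatively bounded ones \cite{CNP}. Positivity properties of $\eta_n$ in the relative Schatten case were obtained by Pradhan and Skripka \cite{PrS}; in finite dimensions they go back to Hein\"avaara \cite{Hein}. These abstract results do not bound individual values of $\eta_n$.

For $\la<0$, the inequality \eqref{mainn} is the Lieb--Thirring inequality with Riesz exponent $n-1$, and the case $n=1$ is the Cwikel--Lieb--Rozenblum inequality (see \cite{FLW}). Both are used in our proof.

For $n=1$ and $\la>0$, pointwise bounds were obtained by Sobolev \cite{Sob} for potentials with power decay, and by Pushnitski \cite{Push} in terms of integral norms. The latter bounds agree with phase space up to logarithmic corrections, among them a logarithmic weight in $x$. The bound in Theorem \ref{main}(i) has no such corrections and is translation invariant.

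For $n=2$, the inequality \eqref{mainn} is the positive density Lieb--Thirring inequality of Frank, Lewin, Lieb, and Seiringer \cite{FLLS}, who also showed that it fails for $d=1$. Their proof is variational and uses that $-\eta_2(\la)$ is the minimal relative energy of a Fermi gas. Our argument gives a different proof of their inequality.

For $n\ge3$, pointwise information has come from scattering theory. It is available for long range potentials of symbol type \cite{Bou} and, through boundary values of regularized determinants, for potentials in $L^q$ with $q\le(d+1)/2$ \cite{FS}. To our knowledge, \eqref{mainn} is new for every $n\ge3$, even when $V\in C_c^\infty$. We do not determine the best constants, and we treat only the free Laplacian as the initial operator.

\medskip
\paragraph{\bf Methods.}
The first ingredient is Proposition \ref{weak}. It states that, after a high energy cutoff, the Birman--Schwinger operator near a positive energy lies in the weak trace class, with a bound by $\|V\|_1$. To prove it, we write the resolvent as a finite sum of triangular truncations along the coordinate axes and apply Macaev's theorem. This Volterra structure is classical when $d=1$. A Birman--Schwinger count, in the spirit of \cite{Sob,Push}, then settles the case $n=1$.

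For $n\ge2$ we decompose $\eta_n(\la)$ into contributions of dyadic energy scales $s$. At scale $s$ we split $V$ at the height $s$, as in real interpolation and in \cite{Cw}. The large part is handled by the first order estimate, and the small part by a Taylor expansion. All resulting terms are summable in $s$ except the one of order exactly $n$, for which H\"older's inequality gives a logarithmic divergence. Proposition \ref{moi}(ii) gains a power of $s$ in this term. At high frequencies of $V$ the gain comes from the curvature of the energy sphere, and at low frequencies it comes from an exact cancellation.

\medskip
\paragraph{\bf Examples.}
No information on the spectral type of $H_V$ is used. Section \ref{examples} discusses slowly decaying potentials, whose positive spectrum may be purely singular, and systems of many scatterers.

\section{Notations}

We fix $d\ge2$ and write $D=-i\nabla$, $R_V(z)=(H_V-z)^{-1}$, $V_\pm=\max(\pm V,0)$, and $\widehat V(q)=\int e^{-iq\cdot x}V(x)\,dx$. By convention $t_+^0=\one_{t>0}$. The norms of $L^p$ and of the Schatten class $\S^p$ are denoted $\|\cdot\|_p$ and $\|\cdot\|_{\S^p}$. The norm of an operator from $L^p$ to $L^q$ is denoted $\|\cdot\|_{p\to q}$. For a compact self-adjoint $X$, let $n_\pm(r,X)$ be the number of eigenvalues of $\pm X$ greater than $r>0$. Recall that
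\[
n_\pm(r_1+r_2,X_1+X_2)\le n_\pm(r_1,X_1)+n_\pm(r_2,X_2).
\]
Constants $c$ may depend on $d$, on the parameters $n,k,K,N,\gamma$, and on fixed cutoff functions. Any other dependence is indicated.

\medskip
\paragraph{\bf Function spaces.}
The norm of $\ell^1(L^2)$ is $\sum_Q\|V\|_{L^2(Q)}$, where $Q$ runs over the unit lattice cubes. We put
\[
\V=\ell^1(L^2)\cap L^\infty,\qquad \V_n=\begin{cases}L^n\cap L^\infty&\text{if }n>d/2,\\ \V&\text{if }n\le d/2.\end{cases}
\]
Potentials are real-valued unless stated otherwise. For $\la>0$, the operator $\la^{-1}H_V$ is unitarily equivalent to $H_{V^{(\la)}}$, where
\begin{equation}\label{scale}
V^{(\la)}(x)=\la^{-1}V(\la^{-1/2}x),\qquad \|V^{(\la)}\|_p^p=\la^{d/2-p}\|V\|_p^p.
\end{equation}

\paragraph{\bf Known estimates.}
We use the following results.
\begin{enumerate}[(A)]
\item (\cite[Chapter 4]{Simon}.) For $p\ge2$ we have $\|Vg(D)\|_{\S^p}\le\|V\|_p\|g\|_p$. Consequently, $\|ug(D)u\|_{\S^1}\le\|u\|_2^2\|g\|_1$. Moreover, $\|Vg(D)\|_{\S^1}\le c\|V\|_{\ell^1(L^2)}\|g\|_{\ell^1(L^2)}$.
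\item (Cwikel--Lieb--Rozenblum, Lieb--Thirring; see \cite{FLW}.) The negative eigenvalues $E_j$ of $H_V$ satisfy $\sum_j|E_j|^\gamma\le c\int V_-^{\gamma+d/2}$ if $\gamma>0$, or if $\gamma=0$ and $d\ge3$. We call these values of $\gamma$ \emph{admissible}.
\item (Macaev; see \cite[Chapter III]{GK}.) If $X\in\S^1$ has the kernel $X(x,y)$, then the $m$th singular value of the operator with the kernel $\one_{x_j>y_j}X(x,y)$ is at most $c\|X\|_{\S^1}/m$.
\item (\cite{BS}, \cite[Chapter 8]{Yaf}, \cite{Sob}.) Let $H$ be self-adjoint and let $B=CC^*$ have finite rank. Let $\pm\xi_\pm(\cdot\,;H,B)$ be Krein's function of the pair $H\pm B$, $H$. Then $\xi_\pm$ is nonnegative, nondecreasing in $B$, and additive under direct sums, and
\[
\int\xi_\pm\,d\la=\Tr B,\qquad\int g\,\xi_\pm\,d\la=\int_0^1\Tr\big(Bg(H\pm tB)\big)\,dt\quad(g\in C_c(\R)).
\]
Almost everywhere outside the spectrum of $H$ we have $\xi_\pm(\la)=n_\mp(1,C^*(H-\la)^{-1}C)$.
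\end{enumerate}

\section{Auxiliary technical results}

By \eqref{scale} it suffices to work near the energy $1$. Throughout this section $0<s\le4$, and
\[
z_s=1+is,\qquad\Omega_s=\{z\in\C:\ |\Re z-1|\le2s,\ |\Im z|\le s\}.
\]

\subsection{The free resolvent}

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,20]$. We write $R_0(z)=A(z)+G(z)$, where $A(z)=\chi(H_0)R_0(z)$, and put
\[
a_s(p)=\frac{\chi(|p|^2)}{\big||p|^2-1\big|+s}.
\]
The function $G$ is holomorphic for $\Re z<20$.

\begin{lem}\label{free}
Let $z\in\Omega_s\setminus\R$ and $\rho=s/|\Im z|$.
\begin{enumerate}[(i)]
\item $\|G(z)\|_{p\to p}\le c$ for $1\le p\le\infty$.
\item The symbol of $A(z)$ is bounded in modulus by $5\rho a_s$, and
\[
\|A(z)\|_{2\to2}\le c\rho s^{-1},\qquad \|A(z)\|_{1\to2}+\|A(z)\|_{2\to\infty}+\|A(z)\|_{1\to\infty}\le c\rho s^{-1/2}.
\]
\item $\|VR_0(z)\|_{\S^k}^k\le c\rho^ks^{1-k}\|V\|_k^k$ for every integer $k>d/2$.
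\item $\int a_s(p)a_s(p+q)\,dp\le cs^{-1}$ for all $q$. If $|q|\ge q_0>0$, the integral is at most $c_{q_0}s^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $G(z)$ has a smooth symbol of order $-2$, uniformly in $z\in\Omega_4$. Its convolution kernel is therefore bounded in $L^1$, which gives (i).

For real $E$ we have $|E-1|+s\le5\rho|E-z|$. Polar coordinates give
\[
\|a_s\|_\infty\le s^{-1},\qquad\|a_s\|_1\le c\|a_s\|_2\le cs^{-1/2},
\]
and $\int(||p|^2-1|+s)^{-k}dp\le cs^{1-k}$ for $k>d/2$. Together with (A), this proves (ii), (iii), and the first bound in (iv).

Let $\Sigma_\alpha=\{p:\ \chi(|p|^2)\ne0,\ ||p|^2-1|\le\alpha\}$. We claim that
\[
|\Sigma_\alpha\cap(\Sigma_\beta-q)|\le c_{q_0}\alpha\beta^{1/2}\qquad(\alpha\le\beta,\ |q|\ge q_0).
\]
This is trivial for $\alpha\ge1/2$. For $\alpha<1/2$, note that the intersection lies in the slab $|2p\cdot q+|q|^2|\le2\beta$, whose width is at most $2\beta/q_0$. Since $d\ge2$, the slab meets every sphere contained in $\Sigma_\alpha$ in a set of surface measure at most $c_{q_0}\beta^{1/2}$. The claim follows by integration in the radius.

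Now $a_s\le c\sum_\alpha\alpha^{-1}\one_{\Sigma_\alpha}$, where $\alpha=s,2s,4s,\dots$. Hence the integral in (iv) is at most $c_{q_0}\sum_{\alpha\le\beta}\beta^{-1/2}\le c_{q_0}s^{-1/2}$.
\end{proof}

The trace norm bound given by (A) for the next operator grows like $\log(1/s)$. The weak trace class estimate is uniform in $s$.

\begin{prop}\label{weak}
For every real $u\in L^2\cap L^\infty$ and $r>0$,
\[
n_\pm\big(r,\Re(uA(z_s)u)\big)\le c\,r^{-1}\|u\|_2^2.
\]
\end{prop}

\begin{proof}
It suffices to write $uA(z_s)u$ as a sum of a fixed number of operators whose $m$th singular values are at most $c\|u\|_2^2/m$.

Let $\theta(p')=(1-|p'|^2)_+$ for $p'\in\R^{d-1}$, and let $p^{(j)}$ be the vector $p$ with its $j$th coordinate deleted. On the unit sphere $\theta(p^{(j)})=p_j^2$. Therefore the bounded Lipschitz function
\[
b(p)=\chi(|p|^2)-\sum_{j=1}^d\theta(p^{(j)})
\]
vanishes on the sphere. Outside a fixed ball it is supported in the cylinders $|p^{(j)}|\le1$. It follows that $b(p)/(|p|^2-z_s)$ has $L^1$-norm at most $c$. By (A), this symbol contributes an operator of trace norm at most $c\|u\|_2^2$.

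It remains to treat the symbols $\theta(p^{(j)})/(|p|^2-z_s)$, and we may take $j=1$. Let $\mu=\mu(p')$ be the square root of $z_s-|p'|^2$ with $\Im\mu>0$. Since $|\mu|^2\ge\theta$, we have $|\theta/\mu|\le1$. Integration in $p_1$ shows that the corresponding convolution kernel, at the point $(t,x')\in\R\times\R^{d-1}$, equals
\[
\frac1{(2\pi)^{d-1}}\int\frac{i\theta(p')}{2\mu}\,e^{i\mu|t|}e^{ip'\cdot x'}\,dp'.
\]
For $\pm t>0$ we have
\[
e^{i\mu|t|}=\int_\R e^{ip_1t}P_\pm(p_1,p')\,dp_1,\qquad P_\pm(p_1,p')=\frac1\pi\,\frac{\Im\mu}{(p_1\mp\Re\mu)^2+(\Im\mu)^2}.
\]
So, on the half-space $\pm t>0$, the kernel coincides with that of $\ell_\pm(D)$, where $\ell_\pm=\pi i\theta\mu^{-1}P_\pm$. Since $\int P_\pm\,dp_1=1$, we have $\|\ell_\pm\|_1\le c$. The operator under consideration is thus the sum of the truncation of $u\ell_+(D)u$ to $x_1>y_1$ and the truncation of $u\ell_-(D)u$ to $x_1<y_1$. An application of (A) and (C) completes the proof.
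\end{proof}

\subsection{Multilinear operator integrals}

Fix $\phi\in C_c^\infty(\R)$ supported in $[-2,2]$. Constants may now depend on finitely many derivatives of $\phi$. We call $f(E)=\phi((E-1)/s)$ a \emph{test function of scale $s$}. It has an almost analytic extension $\tilde f$, supported in $\supp f\times[-s,s]\subset\Omega_s$, such that the measure $dm_f=\pi^{-1}\bar\partial\tilde f\,d\Re z\,d\Im z$ satisfies
\begin{equation}\label{HS}
f(H)=\int(H-z)^{-1}\,dm_f(z),\qquad\int\Big(\frac s{|\Im z|}\Big)^N|dm_f(z)|\le cs
\end{equation}
for all self-adjoint $H$ and any prescribed $N$ (see \cite[Chapter 8]{DS}). After a dilation, every $f\in C_c^\infty(\R)$ is a test function of scale $4$. The statements below therefore hold for all $f\in C_c^\infty(\R)$, with constants depending on $f$.

For bounded, possibly complex, functions $V_i$ we define
\[
T_{k,f}(V_1,\dots,V_k)=(-1)^k\int R_0(z)V_1R_0(z)\cdots V_kR_0(z)\,dm_f(z)
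\]
and $T_{k,f}(V)=T_{k,f}(V,\dots,V)$. This is the multilinear operator integral whose symbol is the divided difference $f^{[k]}$.

\begin{prop}\label{moi}
Let $f$ be a test function of scale $s$ and let $V,V_1,\dots,V_k\in\V$.
\begin{enumerate}[(i)]
\item $T_{k,f}(V_1,\dots,V_k)\in\S^1$. If $p_i\in[1,\infty]$ and $\sum_i1/p_i=1$, then
\[
|\Tr T_{k,f}(V_1,\dots,V_k)|\le cs^{1-k}\prod_{i=1}^k\|V_i\|_{p_i}.
\]
\item If $k\ge2$, then $|\Tr T_{k,f}(V)|\le cs^{1-k+\frac1{2k}}\|V\|_k^k$.
\item $\displaystyle\lim_{h\downarrow0}h^d\Tr T_{k,f}(V(h\,\cdot))=\frac1{k!\,(2\pi)^d}\int V^k\,dx\int f^{(k)}(|p|^2)\,dp.$
\end{enumerate}
\end{prop}

\begin{proof}
(i) Substituting $R_0=A+G$ produces words $B_0V_1B_1\cdots V_kB_k$ with $B_i\in\{A,G\}$. The word containing no $A$ is holomorphic near $\Omega_s$, so it integrates to zero. In each of the other words some $A$ is adjacent to a potential. By (A), such a word and its cyclic rearrangements are in $\S^1$, with norms bounded by a power of $|\Im z|^{-1}$. The cyclic rearrangements have the same trace by Lidskii's theorem.

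Consider a word with $r\ge1$ letters $A$, and fix $i$. Its trace equals $\Tr(V_iX)$, where $X$ is a product of the $k+1$ letters and the other potentials. We have
\[
|\Tr(V_iX)|\le\|V_i\|_1\|X\|_{1\to\infty}.
\]
Indeed, if $e_Q$ is the $L^2$-normalized indicator of a cube, then $|\langle V_iXe_Q,e_Q\rangle|\le\|X\|_{1\to\infty}\int_Q|V_i|$. It remains to sum over a grid of cubes and let the mesh tend to zero.

If $r=1$, we regard $A$ as a map from $L^1$ to $L^\infty$. If $r\ge2$, we regard the rightmost $A$ in $X$ as a map from $L^1$ to $L^2$, the leftmost one as a map from $L^2$ to $L^\infty$, and the others as operators on $L^2$. Lemma \ref{free} gives
\[
\|X\|_{1\to\infty}\le c\rho^rs^{-\max(r-1,1/2)}\prod_{l\ne i}\|V_l\|_\infty.
\]
We integrate by means of \eqref{HS} and apply the multilinear Riesz--Thorin theorem. The word then contributes at most
\begin{equation}\label{word}
cs^{1-\max(r-1,1/2)}\prod_i\|V_i\|_{p_i}.
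\end{equation}
Here interpolation is applied to simple functions of bounded support, and the general case follows by dominated convergence and (A). Since $r\le k+1$, this proves (i).

(iii) By (i) with $p_i=k$, we may assume that $\widehat V$ has compact support. In the Fourier representation $T_{k,f}(V)$ then has a continuous compactly supported kernel. Integrating it over the diagonal gives
\begin{equation}\label{fourier}
\Tr T_{k,f}(V)=(2\pi)^{-dk}\int M(Q)\prod_{i=1}^k\widehat V(Q_{i-1}-Q_i)\,dQ_1\cdots dQ_{k-1},
\end{equation}
where $Q_0=Q_k=0$ and
\[
M(Q)=\int f^{[k]}\big(|p+Q_0|^2,\dots,|p+Q_k|^2\big)\,dp.
\]
Replacing $V$ with $V(h\,\cdot)$ multiplies \eqref{fourier} by $h^{-d}$ and replaces $M(Q)$ with $M(hQ)$. Since $M(0)=\frac1{k!}\int f^{(k)}(|p|^2)\,dp$, we obtain (iii).

(ii) By (i), we may assume that $s\le1/4$. Choose $\zeta\in C_c^\infty(\R^d)$ supported in $|q|\le\frac1{2k}$ and equal to $1$ for $|q|\le\frac1{4k}$. Put $V^{\rm lo}=\zeta(D)V$ and $V^{\rm hi}=V-V^{\rm lo}$. Both functions belong to $\V$, and their $L^k$-norms are at most $c\|V\|_k$. We expand $T_{k,f}(V)$ by multilinearity.

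Consider first a term in which at least one argument is $V^{\rm hi}$. By \eqref{word}, the words with $r\le k$ contribute at most $cs^{3/2-k}\|V\|_k^k$. For the remaining word, write $A=\Lambda\omega\Lambda$, where $\Lambda=a_s(D)^{1/2}$ and $\|\omega\|\le5\rho$. H\"older's inequality gives
\begin{equation}\label{allA}
|\Tr(AV_1A\cdots V_kA)|\le c\rho^{k+1}s^{-1}\prod_{i=1}^k\|\Lambda V_i\Lambda\|_{\S^k}.
\end{equation}
For a function $Y$ we have $\|\Lambda Y\Lambda\|\le s^{-1}\|Y\|_\infty$ and
\[
\|\Lambda Y\Lambda\|_{\S^2}^2=(2\pi)^{-2d}\int|\widehat Y(q)|^2\int a_s(p)a_s(p+q)\,dp\,dq.
\]
By Lemma \ref{free}(iv) and interpolation between $L^2\to\S^2$ and $L^\infty\to\mathcal B(L^2)$,
\[
\|\Lambda V^{\rm lo}\Lambda\|_{\S^k}\le cs^{-1+\frac1k}\|V\|_k,\qquad\|\Lambda V^{\rm hi}\Lambda\|_{\S^k}\le cs^{-1+\frac1k+\frac1{2k}}\|V\|_k.
\]
Inserting these bounds in \eqref{allA} and using \eqref{HS} gives the required estimate for this term.

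It remains to treat $T_{k,f}(V^{\rm lo})$. For $\tau$ in the standard simplex $\Delta_k$, put
\[
\bar Q=\sum_i\tau_iQ_i,\qquad v(\tau,Q)=\sum_i\tau_i|Q_i|^2-|\bar Q|^2\ge0.
\]
Then $\sum_i\tau_i|p+Q_i|^2=|p+\bar Q|^2+v(\tau,Q)$. The Hermite--Genocchi formula for $f^{[k]}$ and a translation in $p$ give
\[
M(Q)=\int_{\Delta_k}g(v(\tau,Q))\,d\tau,\qquad g(v)=\frac{|S^{d-1}|}2\int f^{(k)}(E)(E-v)_+^{d/2-1}\,dE.
\]
On the support of $\prod_i\zeta(Q_{i-1}-Q_i)$ we have $|Q_i|\le1/2$, so that $v\le1/4$. On the other hand, $\supp f\subset[1/2,3/2]$. Integrating by parts $k$ times, we find $|g^{(j)}(v)|\le c_j\|f\|_1\le c_js$ for all $j\ge0$ and $0\le v\le1/4$.

Hence $M(Q)\prod_i\zeta(Q_{i-1}-Q_i)$ is a smooth function with fixed compact support, all of whose derivatives are $O(s)$. Its Fourier transform has $L^1$-norm $O(s)$. By \eqref{fourier}, $\Tr T_{k,f}(V^{\rm lo})$ is therefore an integral of expressions $\int\prod_iV(x+y_i)\,dx$ against a measure of total variation $O(s)$. Thus $|\Tr T_{k,f}(V^{\rm lo})|\le cs\|V\|_k^k$, which completes the proof.
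\end{proof}

\subsection{Taylor remainder and spectral averaging}

Let $\Rem_{n,f}(V)$ denote the operator under the trace in \eqref{tf}. By \eqref{HS} and the second resolvent identity, the $k$th Taylor coefficient of $t\mapsto f(H_{tV})$ is $T_{k,f}(V)$. For $K\ge n$ we have
\begin{equation}\label{taylor}
\begin{aligned}
\Rem_{n,f}(V)&=\sum_{k=n}^{K-1}T_{k,f}(V)+\Rem_{K,f}(V),\\
\Rem_{K,f}(V)&=(-1)^K\int R_V(z)\big(VR_0(z)\big)^K\,dm_f(z).
\end{aligned}
\end{equation}
If $\supp f\subset(-\infty,0)$, then $R_0$ is holomorphic near $\supp\tilde f$, and so
\begin{equation}\label{neg}
\Rem_{n,f}(V)=f(H_V).
\end{equation}

\begin{lem}\label{rem}
Let $V,V'\in\V_n$, let $K\ge n$, $K>d/2$, and let $f$ be a test function of scale $s$.
\begin{enumerate}[(i)]
\item $\Rem_{n,f}(V)\in\S^1$ and $\|\Rem_{K,f}(V)\|_{\S^1}\le cs^{1-K}\|V\|_K^K$. For $k\ge n$, parts (ii) and (iii) of Proposition \ref{moi} hold for $V$, and so does part (i) with $V_i=V$, $p_i=k$.
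\item If $\|V\|_\infty,\|V'\|_\infty\le L$, then
\[
|\Tr\Rem_{n,f}(V)-\Tr\Rem_{n,f}(V')|\le c_{f,L}\sum_{k=n}^{K+1}\|V-V'\|_k\big(\|V\|_k+\|V'\|_k\big)^{k-1}.
\]
\item There is a unique distribution $\eta_n$ vanishing near $-\infty$ such that $\Tr\Rem_{n,g}(V)=\langle\eta_n,g^{(n)}\rangle$ for all $g\in C_c^\infty(\R)$. It is real and supported in $[-\|V\|_\infty,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound on $\Rem_{K,f}(V)$ follows from $\|R_V(z)\|\le|\Im z|^{-1}$, Lemma \ref{free}(iii), and \eqref{HS}. If $n\le d/2$, the other assertions follow from Proposition \ref{moi}. If $n>d/2$ and $k\ge n$, then Lemma \ref{free}(iii) shows that $T_{k,f}$ is a bounded multilinear map from $(L^k)^k$ to $\S^1$. In this case we approximate $V$ by compactly supported potentials.

(ii) The terms $T_{k,f}$ in \eqref{taylor} are estimated by multilinearity. For the last term, write
\[
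R_V(VR_0)^K-R_{V'}(V'R_0)^K=R_V\big((VR_0)^K-(V'R_0)^K\big)+R_V(V'-V)R_0(I-V'R_{V'})(V'R_0)^K
\]
and apply H\"older's inequality in $\S^K$ and $\S^{K+1}$.

(iii) The preceding bounds show that $g\mapsto\Tr\Rem_{n,g}(V)$ is a distribution. It is real, and by \eqref{neg} it vanishes below $-\|V\|_\infty$. We take $(-1)^n\eta_n$ to be its $n$th primitive vanishing near $-\infty$.
\end{proof}

In view of (iii), we will also use $\Tr\Rem_{n,g}(V)$ for smooth $g$ that vanish only near $+\infty$. The next lemma is a form of the Birman--Solomyak formula \cite{BS}.

\begin{lem}\label{aver}
For $W,U\in\V$, the formula
\[
\sigma_{W,U}(J)=\int_0^1\Tr\big(U\one_J(H_{W+tU})\big)\,dt
\]
defines a real locally finite measure on $\R$. It satisfies
\begin{equation}\label{bsf}
\Tr\big(f(H_{W+U})-f(H_W)\big)=\int f'\,d\sigma_{W,U}\qquad(f\in C_c^\infty(\R))
\end{equation}
and
\begin{equation}\label{sandwich}
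\sigma_{W,-U_-}\le\sigma_{W,U}\le\sigma_{W,U_+}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{taylor} with $n=1$, the map $t\mapsto f(H_{W+tU})-f(H_0)$ is continuously differentiable in $\S^1$ for every $f\in C_c^\infty(\R)$. Since $Uf(H_0)\in\S^1$ by (A), it follows that $Uf(H_{W+tU})$ is continuous in $\S^1$. Hence $\sigma_{W,U}$ is well defined.

Put $H=H_{W+tU}$. The derivative at $t$ is $X=-\int(H-z)^{-1}U(H-z)^{-1}\,dm_f(z)$. If $P_m=\one_{(-m,m)}(H)$, then $P_mUP_m\in\S^1$, so $\Tr(P_mXP_m)=\Tr(P_mUf'(H))$. Letting $m\to\infty$ and integrating in $t$ proves \eqref{bsf}.

A measure vanishing near $-\infty$ is determined by its integrals against the functions $f'$. Hence \eqref{bsf} gives $\sigma_{W,U+U'}=\sigma_{W,U}+\sigma_{W+U,U'}$. Since $\pm\sigma_{W,U}\ge0$ whenever $\pm U\ge0$, we obtain \eqref{sandwich}.
\end{proof}

\section{Pointwise bounds for the spectral shift function}

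This section is devoted to the main result.

\begin{thm}\label{main}
Let $d\ge2$, $n\in\N$, and $V\in\V_n$. There is a unique locally integrable function $\eta_n$ that vanishes near $-\infty$ and satisfies \eqref{tf}. It is real-valued and has the following properties.
\begin{enumerate}[(i)]
\item Let $n=1$. Let $\gamma>0$ if $d=2$, and $\gamma\ge0$ if $d\ge3$. Then, for almost every $\la>0$,
\[
-c_{d,\gamma}\int_{\R^d}\big(\la^{d/2-1}V_-+\la^{-\gamma}V_-^{\gamma+d/2}\big)\,dx\le\eta_1(\la)\le c_d\,\la^{d/2-1}\int_{\R^d}V_+\,dx.
\]
\item Let $n\ge2$. Then $\eta_n$ is continuous on $\R\setminus\{0\}$, and for every $\la\ne0$,
\[
|\eta_n(\la)|\le c_{d,n}\int_{\R^d}|\eta_n^\cl(\la,V(x))|\,dx.
\]
\end{enumerate}
\end{thm}

The proof has three steps. Proposition \ref{first} bounds the first order spectral shift in an energy window of length comparable to $s$, in the presence of a background potential of size at most $s$. With zero background it yields (i). Proposition \ref{single} combines it with Proposition \ref{moi} to bound the Taylor remainder at a single scale. Finally, we sum over the scales.

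\subsection{The first order estimate}

\begin{prop}\label{first}
Let $0<s\le4$ and $I_s=(1-2s,1+2s)$. Let $W,U\in\V$, $\|W\|_\infty\le s$, and let $\gamma$ be admissible. Then
\[
\sigma_{W,U_+}(I_s)\le cs\int U_+\,dx,\qquad-\sigma_{W,-U_-}(I_s)\le cs\int\big(U_-+U_-^{\gamma+d/2}\big)\,dx.
\]
\end{prop}

\begin{proof}
Put $u=U_\pm^{1/2}$, $H=H_W$, and $\nu_\pm=\pm\sigma_{W,\pm u^2}$. Let $J=[1-3s,1+3s]$, $P=\one_J(H)$, and $P^\perp=I-P$. For $\la\in I_s$ the operator
\[
X(\la)=uP^\perp(H-\la)^{-1}u
\]
is self-adjoint and, by (A), compact.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\nu_\pm(I_s)\le2\|uP\|_{\S^2}^2+\int_{I_s}n_\mp\big(\tfrac12,X(\la)\big)\,d\la.
\end{equation}
Let $\Pi_m$ be the projection onto the first $m$ vectors of an orthonormal basis, and put $B_m=u\Pi_mu$. Since $(P-P^\perp)B_m(P-P^\perp)\ge0$, we have
\[
B_m\le2PB_mP+2P^\perp B_mP^\perp.
\]
By (D), $\xi_\pm(\cdot\,;H,B_m)$ is at most the sum of the corresponding functions for the ranges of $P$ and $P^\perp$. The first of them has integral $2\Tr(PB_mP)\le2\|uP\|_{\S^2}^2$. The interval $I_s$ lies in the resolvent set of the part of $H$ in the range of $P^\perp$. So the second one equals $n_\mp(1,2\Pi_mX(\la)\Pi_m)\le n_\mp(\frac12,X(\la))$ almost everywhere on $I_s$.

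Consequently, for continuous $g$ with $0\le g\le\one_{I_s}$, the right hand side of \eqref{step1} bounds
\[
\int_0^1\Tr\big(\Pi_mu\,g(H\pm tB_m)\,u\Pi_m\big)\,dt.
\]
As $m\to\infty$, we have $g(H\pm tB_m)\to g(H\pm tu^2)$ strongly. By Fatou's lemma the same bound holds for $\int g\,d\nu_\pm$, which proves \eqref{step1}.

\emph{Step 2.} We show that $\|uP\|_{\S^2}^2\le cs\|u\|_2^2$. Since $\|uP\|_{\S^2}\le\|u\|_2\|P\|_{2\to\infty}$, it suffices to prove that $\|P\|_{2\to\infty}\le cs^{1/2}$. The kernel of $e^{-H}$ is dominated by that of $e^4e^{-H_0}$, so $\|P\|_{2\to\infty}\le c$. Hence the operator
\[
Y=(H_0-z_s)P=P(H-z_s)P-WP
\]
satisfies $\|Y\|_{2\to2}+\|Y\|_{2\to\infty}\le cs$. Writing $P=A(z_s)Y+G(z_s)Y$ and applying Lemma \ref{free}, we get $\|P\|_{2\to\infty}\le cs^{1/2}+cs\le cs^{1/2}$.

\emph{Step 3.} We estimate the counting functions in \eqref{step1}. For $E\in\R$ and $\la\in I_s$,
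\[
\Big|\frac{\one_{\R\setminus J}(E)}{E-\la}-\Re\frac1{E-z_s}\Big|\le\frac{cs}{|E-z_s|^2}.
\]
At the point $z_s$ we have $\|R_WW\|\le1$ and
\[
R_W=(I-R_WW)R_0,\qquad R_W-R_0=-R_0(W-WR_WW)R_0.
\]
Since $R_0$ is normal, these facts give the form inequalities
\[
\pm\Big(P^\perp(H-\la)^{-1}-\Re R_0(z_s)\Big)\le c_1s\,|R_0(z_s)|^2.
\]

We split the symbols of $\Re R_0(z_s)\pm c_1s|R_0(z_s)|^2$ by means of $\chi$. The function $s\chi(|p|^2)||p|^2-z_s|^{-2}$ has $L^1$-norm at most $c$. The functions
\[
\big(1-\chi(|p|^2)\big)\frac{|p|^2-1\pm c_1s}{\big||p|^2-z_s\big|^2}
\]
are bounded in modulus by $c_2(1+|p|^2)^{-1}$ and are nonnegative outside a fixed ball. Hence there is $\ell\ge0$ with $\|\ell\|_1\le c$ such that
\[
-u\ell(D)u\le X(\la)-\Re(uA(z_s)u)\le u\ell(D)u+c_2\,u(H_0+1)^{-1}u.
\]
By Proposition \ref{weak} and (A),
\[
n_-\big(\tfrac12,X(\la)\big)\le c\|u\|_2^2,\qquad n_+\big(\tfrac12,X(\la)\big)\le c\|u\|_2^2+n_+\big(\tfrac14,c_2u(H_0+1)^{-1}u\big).
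\]
By the Birman--Schwinger principle, the last term is the number of eigenvalues of $H_0-4c_2u^2$ below $-1$. By (B) it is at most $c\int u^{2\gamma+d}$. Inserting these bounds and Step 2 in \eqref{step1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=1$]
By Lemma \ref{aver}, the distribution $\eta_1$ is the measure $\sigma_{0,V}$. Let $0<s\le4\la$ and $J=(\la-2s,\la+2s)$. Proposition \ref{first} with $W=0$, rescaled by \eqref{scale}, gives
\begin{align*}
\sigma_{0,V_+}(J)&\le cs\la^{d/2-1}\int V_+\,dx,\\
-\sigma_{0,-V_-}(J)&\le cs\int\big(\la^{d/2-1}V_-+\la^{-\gamma}V_-^{\gamma+d/2}\big)\,dx.
\end{align*}
Let $s\downarrow0$ and use \eqref{sandwich}. We conclude that $\sigma_{0,V}$ is absolutely continuous on $(0,\infty)$ and that its density satisfies (i). Taking $s=4\la$, $\gamma=1/2$, and letting $\la\downarrow0$ shows that there is no atom at $0$. On $(-\infty,0)$, by \eqref{neg}, the measure has the density $-\#\{j:E_j<\la\}$.
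\end{proof}

\subsection{The remainder at a single scale}

\begin{prop}\label{single}
Let $n\ge2$, $V\in\V_n$, $0<s\le4\la$, and $f(E)=s^{n-1}\phi((E-\la)/s)$. Then
\begin{align*}
|\Tr\Rem_{n,f}(V)|\le{}&c\la^{d/2-1}\int_{|V|\le s}|V|^n\Big(\Big(\frac s\la\Big)^{\frac1{2n}}+\frac{|V|}s\Big)dx\\
&+c\la^{d/2-1}s\int_{|V|>s}|V|^{n-1}\,dx+c\Big(\frac s\la\Big)^{n-1}\int V_-^{\,n-1+d/2}\,dx.
\end{align*}
\end{prop}

\begin{proof}
By \eqref{scale} we may assume that $\la=1$. By Lemma \ref{rem}(ii) we may assume that $V$ has compact support. Put $W=V\one_{|V|\le s}$ and $U=V-W$, and fix $K>\max(n,d/2)$. By \eqref{taylor},
\begin{align*}
\Rem_{n,f}(V)={}&\big(f(H_{W+U})-f(H_W)\big)-\sum_{k=1}^{n-1}\big(T_{k,f}(W+U)-T_{k,f}(W)\big)\\
&+T_{n,f}(W)+\Big(\sum_{k=n+1}^{K-1}T_{k,f}(W)+\Rem_{K,f}(W)\Big).
\end{align*}
We estimate the traces of the four groups in turn. Note that $f$ is $s^{n-1}$ times a test function of scale $s$.

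We have $|f'|\le cs^{n-2}\one_{I_s}$. By Lemma \ref{aver} and Proposition \ref{first} with $\gamma=n-1$, the first group contributes at most
\[
cs^{n-1}\int\big(|U|+V_-^{\,n-1+d/2}\big)\,dx.
\]
Here $s^{n-1}|U|\le s|U|^{n-1}$, because $|U|>s$ wherever $U\ne0$.

The second group consists of terms with $j$ arguments $U$ and $k-j$ arguments $W$, where $1\le j\le k\le n-1$. We apply Proposition \ref{moi}(i) with $U\in L^j$ and $W\in L^\infty$. Each term contributes at most
\[
cs^{n-1}s^{1-k}s^{k-j}\int|U|^j\,dx\le cs\int|U|^{n-1}\,dx.
\]

By Proposition \ref{moi}(ii), the third group contributes at most $cs^{\frac1{2n}}\int|W|^n$.

By Proposition \ref{moi}(i) and Lemma \ref{rem}(i), the last group contributes at most
\[
c\sum_{k=n+1}^Ks^{n-k}\int|W|^k\,dx\le cs^{-1}\int|W|^{n+1}\,dx.\qedhere
\]
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge2$]
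Put $\mathcal B(\la)=\int|\eta_n^\cl(\la,V(x))|\,dx$. For $\la>0$, we estimate \eqref{cl} separately for $v<-\la$, $|v|\le\la$, and $v>\la$. This gives
\begin{equation}\label{Bpos}
\mathcal B(\la)\asymp\int\Big(\la^{d/2-1}|V|^{n-1}\min(|V|,\la)+V_-^{\,n-1+d/2}\Big)dx,
\end{equation}
with implied constants depending only on $d$ and $n$. For $\la\le0$, direct integration gives $\mathcal B(\la)=c\int(\la-V)_+^{n-1+d/2}\,dx$. In particular, $\mathcal B$ is locally bounded on $\R$.

Fix a smooth function $\Psi:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Put
\[
F_{\la,\epsilon}(E)=\frac{(-1)^n}{(n-1)!}(\la-E)^{n-1}\Psi\Big(\frac{\la-E}\epsilon\Big),\qquad f_{\la,s}=F_{\la,s}-F_{\la,2s}.
\]
Then $f_{\la,s}(E)=s^{n-1}\phi((E-\la)/s)$ for a fixed $\phi$ supported in $[-2,-\frac12]$. Moreover, $F_{\la,\epsilon}^{(n)}(E)=\varrho_\epsilon(\la-E)$, where
\[
\varrho_\epsilon(t)=\epsilon^{-1}\varrho(t/\epsilon),\qquad\varrho(t)=\frac1{(n-1)!}\big(t^{n-1}\Psi(t)\big)^{(n)}.
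\]
The function $\varrho$ is smooth, is supported in $[\frac12,1]$, and has integral $1$. The distribution $\eta_n$ of Lemma \ref{rem}(iii) therefore satisfies
\begin{equation}\label{moll}
(\varrho_\epsilon*\eta_n)(\la)=\Tr\Rem_{n,F_{\la,\epsilon}}(V),\qquad(\varrho_s*\eta_n-\varrho_{2s}*\eta_n)(\la)=\Tr\Rem_{n,f_{\la,s}}(V).
\end{equation}

Let $0<\epsilon\le8\la$. We sum the bound of Proposition \ref{single} over $s=\epsilon/2,\epsilon/4,\dots$. For $v\ge0$, summation of geometric series gives
\[
\sum_{s\ge v}v^n\Big(\Big(\frac s\la\Big)^{\frac1{2n}}+\frac vs\Big)+\sum_{s<v}sv^{n-1}\le cv^{n-1}\min(v,\epsilon).
\]
Consequently,
\begin{equation}\label{tail}
\begin{aligned}
\sum_{s=\epsilon/2,\,\epsilon/4,\dots}|\Tr\Rem_{n,f_{\la,s}}(V)|\le{}&c\la^{d/2-1}\int|V|^{n-1}\min(|V|,\epsilon)\,dx\\
&+c\Big(\frac\epsilon\la\Big)^{n-1}\int V_-^{\,n-1+d/2}\,dx.
\end{aligned}
\end{equation}

We claim that
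\begin{equation}\label{unif}
|(\varrho_\epsilon*\eta_n)(\la)|\le c\,\mathcal B(\la)\qquad\text{for all }\la\in\R\text{ and }\epsilon\in2^\Z.
\end{equation}
If $\la\le0$, then by \eqref{neg} the left hand side is at most $\sum_j(\la-E_j)_+^{n-1}$. In this case we apply (B) to the potential $-(\la-V)_+$. If $\la>0$ and $\epsilon>4\la$, then $F_{\la,\epsilon}$ is supported in $(-\infty,-\la)$. By \eqref{neg} the left hand side is at most $c\sum_j|E_j|^{n-1}$, and we apply (B) and \eqref{Bpos}. Finally, let $\epsilon\le4\la$, and choose $\epsilon_0\in2^\Z\cap(4\la,8\la]$. By \eqref{moll}, \eqref{tail}, and \eqref{Bpos}, the values of $\varrho_\epsilon*\eta_n$ and $\varrho_{\epsilon_0}*\eta_n$ at $\la$ differ by at most $c\,\mathcal B(\la)$. This proves \eqref{unif}.

Since $\varrho_\epsilon*\eta_n\to\eta_n$ in the sense of distributions, \eqref{unif} shows that $\eta_n$ is a locally bounded function on $\R$. As $\epsilon\downarrow0$, the right hand side of \eqref{tail} tends to zero locally uniformly in $\la>0$. So the smooth functions $\varrho_\epsilon*\eta_n$, $\epsilon\in2^\Z$, converge locally uniformly on $(0,\infty)$, and $\eta_n$ is continuous there. For $\la<0$, \eqref{neg} gives
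\[
\eta_n(\la)=\frac{(-1)^n}{(n-1)!}\sum_j(\la-E_j)_+^{n-1},
\]
which is continuous as well. Letting $\epsilon\downarrow0$ in \eqref{unif} proves (ii).
\end{proof}

\section{Asymptotics of the spectral shift function}

\begin{thm}\label{asym}
Let $d\ge2$, $n\ge2$, and $V\in\V_n$. Then \eqref{high} and \eqref{weyl} hold.
\end{thm}

By \eqref{moll} and the continuity of $\eta_n$, for all $\la,\epsilon>0$ we have
\begin{equation}\label{series}
\eta_n(\la)=(\varrho_\epsilon*\eta_n)(\la)+\sum_{s=\epsilon/2,\,\epsilon/4,\dots}\Tr\Rem_{n,f_{\la,s}}(V).
\end{equation}
In both limits the first term will give the leading order.

\begin{proof}[Proof of \eqref{weyl}]
Put $\eta^\cl(E)=\int\eta_n^\cl(E,V(x))\,dx$. This function is continuous for $E>0$. We first show that, for $f\in C_c^\infty(\R)$,
\begin{equation}\label{smooth}
\lim_{h\downarrow0}h^d\Tr\Rem_{n,f}(V(h\,\cdot))=\int f^{(n)}(E)\,\eta^\cl(E)\,dE.
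\end{equation}
If $V\in C_c^\infty$, the semiclassical functional calculus \cite{Rob,DS} gives
\[
h^d\Tr\big(f(H_{V(h\cdot)})-f(H_0)\big)\to(2\pi)^{-d}\iint\big(f(|p|^2+V(x))-f(|p|^2)\big)\,dp\,dx.
\]
Together with Proposition \ref{moi}(iii), this proves \eqref{smooth} for such $V$. A general $V$ can be approximated in $L^n$ by uniformly bounded functions in $C_c^\infty$. Under the substitution $x\mapsto hx$, the bound in Lemma \ref{rem}(ii) is multiplied by exactly $h^{-d}$. So the approximation is uniform in $h$, and \eqref{smooth} follows.

Now apply \eqref{series} to $V(h\,\cdot)$ and multiply by $h^d$. By \eqref{smooth}, the first term tends to $(\varrho_\epsilon*\eta^\cl)(\la)$. The sum is bounded, uniformly in $h$, by the right hand side of \eqref{tail} for $V$. Letting $\epsilon\downarrow0$ proves \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of \eqref{high}]
Fix a small $\delta>0$ with $\delta\|V\|_\infty\le1$, and fix $K>\max(n,2+d/2)$. Apply \eqref{series} with $\epsilon=\delta\la$ and multiply by $\la^{1-d/2}$.

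Put $h=\la^{-1/2}$, so that $V^{(\la)}=h^2V(h\,\cdot)$. The first term becomes
\[
h^{d-2n}\Tr\Rem_{n,F}\big(h^2V(h\,\cdot)\big),
\]
where $F$ is the function $F_{1,\delta}$ cut off below $-1$. We expand by \eqref{taylor}. By Lemma \ref{rem}(i), the terms of order $k>n$ contribute $O(h^2)$. By Proposition \ref{moi}(iii), the term of order $n$ tends to
\[
\frac{\varkappa_d}{n!}\int V^n\,dx\int\varrho_\delta(1-E)E^{d/2-1}\,dE.
\]
The last integral is $1+O(\delta)$.

We divide the sum in \eqref{series} into three parts. The scales $s\le\delta$ are estimated by \eqref{tail}, and the scales $\delta^{-1}\le s<\delta\la$ by Proposition \ref{single}. For large $\la$, these two parts contribute at most
\[
c\int\Big(|V|^{n-1}\min(|V|,\delta)+\big(\delta^{\frac1{2n}}+\delta\|V\|_\infty\big)|V|^n+\delta^{n-1}V_-^{\,n-1+d/2}\Big)dx.
\]
This tends to zero with $\delta$.

The number of remaining scales is bounded in terms of $\delta$. So it suffices to prove that
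\[
\la^{1-d/2}\Tr\Rem_{n,f_{\la,s}}(V)\to0\quad\text{as }\la\to\infty,\text{ uniformly in }s\in[\delta,\delta^{-1}].
\]
We expand by \eqref{taylor} once more. For $n\le k<K$, Proposition \ref{moi}(ii) and \eqref{scale} give
\[
\la^{1-d/2}|\Tr T_{k,f_{\la,s}}(V)|\le c\,(s/\la)^{\frac1{2k}}s^{n-k}\|V\|_k^k\to0.
\]
For the last term, write $z=\la+w$ with $|w|\le3/\delta$. The density of $dm_{f_{\la,s}}$ is at most $c_\delta|\Im w|^K$. For large $\la$ and $k>d/2$, Lemma \ref{free}(iii) and \eqref{scale} give
\begin{equation}\label{kss}
\|VR_0(\la+w)\|_{\S^k}^k\le c\la^{d/2-1}|\Im w|^{1-k}\|V\|_k^k.
\end{equation}
By dominated convergence, it remains to show that
\[
\la^{1-d/2}\big\|(VR_0(\la+w))^K\big\|_{\S^1}\to0
\]
for each nonreal $w$. By \eqref{kss} with $k=K$, we may assume that $V$ has compact support. Then
\[
\|(VR_0)^K\|_{\S^1}\le\|VR_0\|_{\S^{K-2}}^{K-2}\,\|VR_0V\|\,\|R_0\|,
\]
so by \eqref{kss} it suffices to check that $\|VR_0(\la+w)V\|\to0$. By taking adjoints we may assume that $\Im w>0$. We have
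\[
VR_0(\la+w)V=i\int_0^\infty e^{it\la}e^{itw}\,Ve^{-itH_0}V\,dt.
\]
The operator $Ve^{-itH_0}V$ is bounded uniformly in $t$, and its explicit kernel shows that it is norm continuous for $t>0$. The Riemann--Lebesgue lemma completes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Slowly decaying potentials}
Let $V$ be measurable with $|V(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>0$, and let $n>\max(d/\alpha,d/2)$. Theorems \ref{main} and \ref{asym} show that $\eta_n$ is continuous on $(0,\infty)$ and that
\[
\eta_n(\la)=\Big(\frac{\varkappa_d}{n!}\int V^n\,dx+o(1)\Big)\la^{d/2-1},\qquad\la\to\infty.
\]
For $\alpha\le1/2$ this class contains potentials with purely singular positive spectrum (see \cite{DK}). Becker and Yang \cite{BY} recently showed that even Simon's weighted $L^2$ condition does not guarantee absolutely continuous spectrum. These changes of spectral type do not affect the continuity or the leading growth of $\eta_n$.

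More generally, let $V\in L^n\cap L^\infty$ with $n>d/2$. Our $\eta_n$ differs from the function of \cite{vNS} by a polynomial of degree less than $n$. It is integrable against $(1+|\la|)^{-\beta}$ for every $\beta>d/2$, whereas \cite{vNS} gives the range $\beta>n$. If $\int V^n\ne0$, then \eqref{high} shows that it is not integrable for $\beta=d/2$.

\subsection{Many scatterers}
Let $V(x)=\sum_{j=1}^mv(x-x_j)$, where $v$ is bounded and compactly supported and the summands have disjoint supports. Theorem \ref{main} gives
\[
|\eta_n(\la;V)|\le c_{d,n,v,\la}\,m
\]
for $\la>0$ (almost everywhere if $n=1$). The constant is locally bounded in $\la$ and does not depend on the points $x_j$. For $n=1$, the Birman--Krein formula (see \cite{Yaf}) identifies $-2\pi\eta_1$ with the argument of the determinant of the scattering matrix. So the total scattering phase grows at most linearly with the number of scatterers, however they are arranged.

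\end{document}
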